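# A short proof of Hilbert Irreducibility above tori and powers of an elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zannier proved that a cover of $\mathbb G_{\rm m}^r\times\mathbb G_{\rm a}$, or of a power of an elliptic curve without CM, has irreducible fibers above a whole coset of any dense cyclic subgroup, provided that its pull-backs by the multiplication maps are irreducible. We give a single short proof of both results. The Lang–Weil estimate supplies a torsion point and a Frobenius element moving every point above it. One correction by Kummer theory turns this element into the Frobenius of a second place, at which the torsion point is congruent to a multiple of the given generator. No control of the small prime factors of the order of the torsion point is needed.

## § 1. Introduction.

This note concerns the Hilbert Irreducibility Theorem above algebraic groups established by Zannier in [Z2]. Our purpose is to simplify its proof.

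Varieties and maps are defined over a number field $k$, and "irreducible" refers to $\bar k$ unless another field is named. A *cover* is a dominant rational map $\pi:Y\to X$ between irreducible varieties of the same dimension. Commutative groups are written additively, and $[m]$ is multiplication by $m$.

**Definition** ([Z2]). A cover $\pi:Y\to X$ of a connected commutative algebraic group satisfies (PB) if $[m]^*Y=X\times_{[m],\pi}Y$ is irreducible for every $m\ge1$.

We shall prove the following statement, whose two cases are Theorems 1 and 2 of [Z2].

**Theorem.** *Let $X$ be either $\mathbb G_{\rm m}^r\times\mathbb G_{\rm a}$ or $E^r$, where $E/k$ is an elliptic curve without CM. Let $\pi_i:Y_i\to X$, $1\le i\le h$, be covers satisfying (PB), and let $\Omega\subset X(k)$ be a Zariski-dense cyclic subgroup. Then some coset $C$ of a subgroup of finite index in $\Omega$ has the property that $\pi_i^{-1}(x)$ is $k$-irreducible for all $x\in C$ and all $i$.*

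In dimension one, the theorems of Siegel and Faltings give finiteness results (see [SS] for $\mathbb G_{\rm m}$). In higher dimension the proofs follow a plan which goes back to Zannier's solution of Pisot's $d$-th root conjecture [Z1] and to its sequel [FZ]:

*(A) Find a torsion point $\zeta$ which does not lift to the cover.*

*(B) Find a place at which $\zeta$ still does not lift, and is congruent to a point of $\Omega$.*

The labour lies in making the two steps compatible. For tori, [Z2] uses a torsion point of large prime order, obtained from the cyclotomic irreducibility theorem of [DZ] and from the description of torsion points on subvarieties. For $E^r$ it restricts the cover to curves, and controls the order of $\zeta$ through Weil's bound in growing genus and the estimates of Chebyshev and Mertens. It then builds the Frobenius for (B) by a computation with matrices and dual isogenies.

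The closest later work is that of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier [CDJLZ], who extend the elliptic case to all abelian varieties. They streamline the construction of $\zeta$, and rely on a preliminary study of Galois closures and (PB)-covers and on the Kummer theory of general abelian varieties. See [FJ] for a survey.

We keep Zannier's plan, but make two choices which render the steps compatible at once. Let $\omega$ generate $\Omega$, and ignore $\mathbb G_{\rm a}$ for the moment.

First, we look for the reduction of $\zeta$ modulo $p$ *in the coset $\omega+eX(\mathbb F_p)$*, where $e$ is a fixed integer. Any point of this coset which does not lift will do.

Second, we *divide $\omega-\zeta$ by $N=|X(\mathbb F_p)|$*, writing $\omega-\zeta=N\eta$. By the first choice, the Frobenius at $p$ displaces $\eta$ by an element of $eX[N]$. Kummer theory cancels this displacement without changing the action on torsion points or on the fiber above $\zeta$. At a place having the corrected element as its Frobenius, $\omega-\zeta$ has order prime to $N$, and so $\zeta$ is a multiple of $\omega$.

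This treats both groups together, in about a page (§ 4). It dispenses with [DZ], the passage to curves, the prime number estimates, the construction of a Frobenius matrix, and the Galois closures and structure theory of (PB)-covers.

In § 2 we reduce to a lifting statement for one cover. In § 3 we prove two known lemmas, so that the only results taken for granted are the following classical ones.

- **Lang–Weil** [LW]. An irreducible variety of dimension $\delta$ over a number field has irreducible reduction at almost all places. These reductions have $q^\delta+O(q^{\delta-1/2})$ points over any finite extension $\mathbb F_q$ of the residue field, with a uniform constant.
- **Chebotarev.** Every element of the Galois group of a finite Galois extension of $k$ is the Frobenius of infinitely many unramified places.
- **Dirichlet and Mordell–Weil.** The groups $k^*$ and $E(k)$ are free abelian modulo torsion.
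- **Serre** [Se1]. If $E$ has no CM, the image of ${\rm Gal}(\bar k/k)$ acting on its torsion points is open in $GL_2(\widehat{\mathbb Z})$.

**Further remarks.** The separate ingredients are not new. Besides the plan (A), (B), we owe to [Z1] the idea of absorbing the defect of Kummer theory in a pull-back, and to [Z2] the induction on the number of covers. Prescribing a primary component of the reduction of a point by Kummer theory and Chebotarev's theorem is a technique found in Pink [Pi] and Perucca [Pe]. Our contribution is the way these are fitted together in § 4. The cyclotomic theorem and the Bertini theorem of [Z2] are separate results, which we neither use nor reprove.

## § 2. The condition (PB) and reduction to a lifting statement.

From now on $X$ is as in the Theorem. Every cover is finite étale above some dense open set $U\subset X$, and restriction above $U$ preserves (PB). Since the cosets we construct lie in $U$, we work with such restrictions.

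If $Y$ satisfies (PB), its pull-back by any map $x\mapsto a+mx$, with $m\ge 1$, is irreducible. Indeed, writing $a=ma'$ over $\bar k$ shows that this map is a translation followed by $[m]$. In particular, translates of a cover satisfying (PB) also satisfy (PB).

By a *progression* we mean a set $a+b\mathbb Z\subset\mathbb Z$ with $b\ge1$.

**Proposition 2.1.** *Let $\pi:Y\to U$ be a finite étale cover of degree $d>1$ satisfying (PB), and let $\omega\in X(k)$ generate a Zariski-dense subgroup. Then there is a progression $P$ such that $n\omega\in U(k)\setminus\pi(Y(k))$ for all $n\in P$.*

This will be proved in § 4.

*Deduction of the Theorem.* We first extend the Proposition to finitely many covers, by induction on their number. To start, we need a progression on which $n\omega\in U$. Some $n_0\omega$ lies in $U$, and it remains in $U$ modulo a suitable place. Since $n\omega$ is periodic modulo that place, such a progression exists.

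Now suppose that $a+b\mathbb Z$ works for all the covers but the last one, $\pi$. Apply the Proposition to the translate $\pi-a\omega$ and to the point $b\omega$. If it gives $P$, then $a+bP$ works for all the covers.

Let $\Omega=\mathbb Z\omega$, and choose $U$ above which all the $\pi_i$ are finite étale. For $0<j<\deg\pi_i$, let $W_{ij}\to U$ be the finite étale map whose fiber above $x$ is the set of $j$-element subsets of $\pi_i^{-1}(x)$. (Remove the diagonals from the $j$-th fiber power of $Y_i$ and divide by the symmetric group.) Let $W$ be the disjoint union of the $W_{ij}$. If $x\in U(k)$ and some $\pi_i^{-1}(x)$ is reducible over $k$, then a Galois orbit in that fiber is a point of $W(k)$ above $x$.

The number of irreducible components of $[m]^*W$ is at most the degree of $W\to U$. Choose $m$ for which this number is maximal. The components $Z_1,\dots,Z_s$ of $[m]^*W$ are finite étale over $[m]^{-1}U$, and they satisfy (PB) by maximality. None has degree $1$, for a section of $[m]^*W_{ij}$ would single out an open and closed part of $[m]^*Y_i$ of degree $j$, contrary to (PB).

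Enlarging $k$ only strengthens the conclusion. So we may assume that $Z_1,\dots,Z_s$ are defined over $k$ and that $\omega=m\omega'$ with $\omega'\in X(k)$. By the first part, for all $n$ in some progression the point $n\omega'$ lies in $[m]^{-1}U$ and has no $k$-rational point of $[m]^*W$ above it. Then $n\omega$ lies in $U$ and has no point of $W(k)$ above it. Hence all the fibers $\pi_i^{-1}(n\omega)$ are $k$-irreducible. ∎

## § 3. Two known lemmas.

For a finite place $v$ of $\bar k$, we denote by $\mathbb F_v$ the residue field of $k$ at $v$. The first lemma is a weak form of [Se2, Thm. 3.6.2].

**Lemma 3.1.** *Let $f:Z\to U$ be a finite étale map of degree $d>1$ between irreducible varieties. There is a finite extension $k'/k$ such that, for all large primes $p$ splitting completely in $k'$ and all $v\mid p$, the map $Z(\mathbb F_v)\to U(\mathbb F_v)$ is not onto.*

*Proof.* Let $Z_2$ be the complement of the diagonal in $Z\times_UZ$. It is nonempty, of pure dimension $\delta=\dim U$. Let $k'$ be a field of definition for an irreducible component $Z_2^0$ of $Z_2$. For $p$ and $v$ as in the statement we have $\mathbb F_v=\mathbb F_p$, and Lang–Weil gives
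$$|U(\mathbb F_p)|\sim|Z(\mathbb F_p)|\sim p^\delta,\qquad |Z_2(\mathbb F_p)|\ge(1+o(1))p^\delta .$$
A fiber with $a\ge1$ rational points contributes $a(a-1)\le d(a-1)$ points to $Z_2(\mathbb F_p)$. Therefore
$$|f(Z(\mathbb F_p))|\le|Z(\mathbb F_p)|-\tfrac1d|Z_2(\mathbb F_p)|\le\left(1-\tfrac1d+o(1)\right)p^\delta .\qquad ∎$$

Write $X=S\times V$ with $S=R^r$, where $(R,V)$ is $(\mathbb G_{\rm m},\mathbb G_{\rm a})$ or $(E,0)$. Accordingly write $\omega=(\xi,\alpha)$ and $\xi=(\xi_1,\dots,\xi_r)$. Since $\mathbb Z\omega$ is dense, the $\xi_i$ are linearly independent over $\mathbb Z$, and $\alpha\ne0$ if $V=\mathbb G_{\rm a}$.

The second lemma is the Kummer theory of Bashmakov, Ribet and Bertrand ([Ba], [R], [Be1]). We give the usual argument, which is brief for our groups.

**Lemma 3.2.** *There is an integer $c\ge1$ with the following property. For every $N\ge1$ and $t\in S[N]$, some $\tau\in{\rm Gal}(\bar k/k)$ fixes all torsion points of $S$ and satisfies $\tau\theta=\theta+ct$ whenever $N\theta=\xi$.*

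*Proof.* Let $K$ be generated over $k$ by the torsion points of $R$. Then $G={\rm Gal}(K/k)$ is open in $GL_\rho(\widehat{\mathbb Z})$, where $\rho=1$ for $\mathbb G_{\rm m}$ (by cyclotomy) and $\rho=2$ for $E$ (by Serre). Fix an even $b>0$ such that $G$ contains all invertible matrices $\equiv I\pmod b$. Since $R(k)$ is free modulo torsion, there are an integer $D\ge1$ and homomorphisms $\lambda_i:R(k)\to\mathbb Z$ with $\lambda_i(\xi_j)=D\delta_{ij}$. We show that $c=b^3D$ works.

The map $\tau\mapsto\tau\theta-\theta$ is a homomorphism ${\rm Gal}(\bar k/K)\to S[N]$, independent of the choice of $\theta=(\theta_1,\dots,\theta_r)$. Conjugating $\tau$ shows that its image $T$ is stable under $G$.

View the elements of $S[N]$ as $\rho\times r$ matrices over $\mathbb Z/N$, and let $\Lambda\subset(\mathbb Z/N)^r$ be generated by the rows of the elements of $T$. Then $T$ contains every matrix with rows in $b^2\Lambda$. This is clear if $\rho=1$. If $\rho=2$ and $\varepsilon_{ij}$ are the matrix units, it holds because $T$ is stable under $b\varepsilon_{12}$ and $b\varepsilon_{21}$, hence under all the $b^2\varepsilon_{ij}$.

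It remains to show that $\Lambda\supset bD(\mathbb Z/N)^r$ or, dually, that $bD$ kills $\Lambda^\perp$. Let $(a_1,\dots,a_r)\in\mathbb Z^r$ be orthogonal to $\Lambda$ modulo $N$. Then $y=\sum a_i\theta_i$ lies in $R(K)$, and $Ny=\sum a_i\xi_i\in R(k)$.

We now use Sah's argument. Let $\gamma\in G$ be the scalar equal to $1+b$ at the primes dividing $b$ and to $2$ at the other primes. It is central, and it acts on torsion points as $1+bu$ for some $u\in\widehat{\mathbb Z}^*$. Put $t_0=u^{-1}(\gamma y-y)\in R[N]$. For all $g\in G$,
$$(g-1)t_0=u^{-1}(\gamma-1)(g-1)y=b(g-1)y .$$
Thus $by-t_0\in R(k)$. Multiplying by $N$ gives $b\sum a_i\xi_i\in NR(k)$, and applying $\lambda_i$ gives $N\mid bDa_i$. ∎

## § 4. Proof of the lifting statement.

Fix models over some ring $\mathcal O_k[1/n_0]$ such that $S$ is a split torus or an abelian scheme, $U$ is open in $X$, the map $\pi:Y\to U$ is finite étale, $\omega$ is integral, and $\alpha$ is a unit if $V=\mathbb G_{\rm a}$. We consider only finite places $v$ of $\bar k$ not dividing $n_0$. A *Frobenius at $v$* is an element of ${\rm Gal}(\bar k/k)$ which preserves $v$ and induces the Frobenius of $\overline{\mathbb F}_v/\mathbb F_v$. We use Hensel's lemma in the following form.

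**(H)** *Let $f$ be $\pi$, or $[n]:S\to S$ with $v\nmid n$, and let $x$ be a $v$-integral point of the target of $f$. Reduction maps $f^{-1}(x)$ bijectively onto the fiber above the reduction of $x$. If a Frobenius at $v$ fixes $x$, then its fixed points in $f^{-1}(x)$ are exactly the points with $\mathbb F_v$-rational reduction.*

*Proof of Proposition 2.1.* Put $e=c\cdot d!$, with $c$ as in Lemma 3.2.

**Step (A).** By (PB), the pull-back $Z$ of $Y$ by $x\mapsto\omega+ex$ is irreducible. Apply Lemma 3.1 to $Z$, with a large prime $p$ splitting completely in $k'(S[2])$. We obtain a place $v$ with $\mathbb F_v=\mathbb F_p$ and a point $x\in X(\mathbb F_p)$ such that
$$y:=\tilde\omega+ex\in U(\mathbb F_p)\setminus\pi(Y(\mathbb F_p)).\tag{4.1}$$
Here a tilde denotes reduction at $v$.

The integer $N=|S(\mathbb F_p)|$ is prime to $p$. In the toric case it equals $(p-1)^r$. In the elliptic case $|E(\mathbb F_p)|$ is a multiple of $4$ and is at most $2p+1<4p$, so the odd prime $p$ does not divide it.

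By (H), $y$ is the reduction of a point $z=(\zeta,j\alpha)$ with $\zeta\in S[N]$ and $j\in\mathbb Z$. Since $y\in U$, the point $z$ is a $v$-integral point of $U$. Let $\sigma$ be a Frobenius at $v$. By (H), (4.1) and the definition of $N$:

(i) *$\sigma$ fixes $z$ and fixes none of the $d$ points of $\pi^{-1}(z)$;*

(ii) *every point of $S[N^2]$ fixed by $\sigma$ lies in $S[N]$.*

Let $x_S$ be the $S$-component of $x$, and choose $u\in S(\overline{\mathbb F}_p)$ with $Nu=-x_S$. By (4.1) we have $N(eu)=\tilde\xi-\tilde\zeta$. So by (H) there is $\eta\in S(\bar k)$ with
$$N\eta=\xi-\zeta,\qquad\tilde\eta=eu .$$
As $Nu$ is $\mathbb F_p$-rational, $u-{\rm Frob}(u)$ is killed by $N$, and so is the reduction of some $t\in S[N]$. The points $\eta-\sigma\eta$ and $et$ both lie in $S[N]$ and have the same reduction. Hence
$$\eta=\sigma\eta+et.\tag{4.2}$$

**Step (B).** Take $\tau$ from Lemma 3.2 for these $N$ and $t$, and put
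$$g=\tau^{d!}\sigma .$$
The element $\tau$ fixes all torsion points of $S$. It therefore fixes $z$ and permutes the $d$ points of $\pi^{-1}(z)$, so $\tau^{d!}$ fixes each of them. Thus (i) and (ii) hold for $g$ as well.

Moreover $\sigma\eta$ differs by a torsion point from a solution of $N\theta=\xi$, so $\tau$ translates it by $ct$. By (4.2), $g\eta=\sigma\eta+d!\,ct=\eta$. That is:

(iii) *$g$ fixes $\eta$.*

By Chebotarev's theorem there is a place $w$, of arbitrarily large residue characteristic $l$, with a Frobenius which agrees with $g$ on $\pi^{-1}(z)$, on $S[N^2]$ and on $\eta$. We take $l$ so large that $l\nmid N$ and $z$ is a $w$-integral point of $U$. Put $\Gamma=S(\mathbb F_w)$. By (H), the three properties of $g$ become:

(i′) *the reduction of $z$ at $w$ lies in $U(\mathbb F_w)\setminus\pi(Y(\mathbb F_w))$;*

(ii′) *$\Gamma[N^2]=\Gamma[N]$;*

(iii′) *the reduction of $\xi-\zeta$ at $w$ lies in $N\Gamma$.*

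By (ii′), no nonzero element of $N\Gamma$ is killed by $N$. So $M=|N\Gamma|$ is prime to $N$. In the toric case $M$ divides $(|\mathbb F_w|-1)^r$, so it is also prime to $l$. Hence the conditions
$$n\equiv1\pmod N,\qquad n\equiv0\pmod M,\qquad\text{and, if }V=\mathbb G_{\rm a},\quad n\equiv j\pmod l$$
define a progression $P$. For $n\in P$, (iii′) gives
$$n\omega=\bigl(n\zeta+n(\xi-\zeta),\ n\alpha\bigr)\equiv(\zeta,j\alpha)=z\pmod w .$$
By (i′), $n\omega$ is a $w$-integral point of $U$. A point of $Y(k)$ above it would reduce to a point of $Y(\mathbb F_w)$ above the reduction of $z$, which (i′) excludes. This proves the Proposition, and with it the Theorem. ∎

**Remarks.** (i) Theorem 4 of [Z2] follows in the same way. It states that if no $\pi_i$ is birationally equivalent to an isogeny, then some coset of finite index in $\Omega$ avoids every $\pi_i(Y_i(k))$. Repeat the deduction in § 2 with $W=\bigsqcup Y_i$. A component of degree $1$ in $[m]^*Y_i$ would make $Y_i$ an intermediate cover of the Galois cover $[m]:X\to X$, hence birationally an isogeny.

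(ii) The brevity of § 4 does not depend on the special shape of $E^r$. Let $X=S$ be any abelian variety, with $\mathbb Z\omega$ dense; this is the core case of [CDJLZ]. Nothing changes in § 2. Lemma 3.2 follows from the theorem that the Kummer map attached to $\omega$ sends ${\rm Gal}(\bar k/k(S_{\rm tors}))$ onto an open subgroup of $\varprojlim S[N]$ ([Be1]; see also [Be2, Thm. 5.2]). Only the proof that $p\nmid N$ must be replaced. For this one may fix $p$ and vary the finite field, as in [Z2, § 4].

Choose $v$, of residue characteristic $p>e$, at which $Z$ and $Z_2^0$ remain irreducible, and let their reductions be defined over $\mathbb F_q\supset\mathbb F_v$. Let $p^a$ be the $p$-part of $|S(\mathbb F_q)|$. In terms of the Frobenius eigenvalues $\beta_i$ we have $|S(\mathbb F_{q^\nu})|=\prod(1-\beta_i^\nu)$, so the $p$-part is still $p^a$ for all $\nu\ge 1$ congruent to $1$ modulo a suitable integer.

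Pick $x_0\in S(\mathbb F_q)$ such that $\tilde\omega+ex_0$ has order prime to $p$. The map $x\mapsto x_0+p^ax$ has degree a power of $p$, while the degrees of $Z$ and $Z_2^0$ over $X$ are prime to $p$. Their pull-backs by this map are therefore irreducible. For large $\nu$ as above, the count in Lemma 3.1 yields a point $y=\tilde\omega+e(x_0+p^ax)$ satisfying (4.1) over $\mathbb F_{q^\nu}$, and the order of $y$ is prime to $p$. Now take $N=p^{-a}|S(\mathbb F_{q^\nu})|$, and let $\sigma$ be a power of a Frobenius at $v$ inducing the $q^\nu$-th power map. The rest of § 4 applies unchanged.
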